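\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ar}{\mathbb A}
\newcommand{\Ac}{\mathcal A}
\newcommand{\cb}{\mathbf c}

\title{Periodic modules and column insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Varagnolo's theorem that, in type $A$, Lusztig's
elements $A_\leq$ are finite sums of alcoves, and we determine the module of
which they are a basis. The proof writes alcoves as periodic words and uses
column insertion. It needs no quantum group and no positivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, let $\cb$ be a partition of $d$, and let $(d_1,\dots,d_r)$ be the
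dual partition. The partition $\cb$ cuts out a strip in the affine arrangement of
type $A_{d-1}$. The alcoves in this strip are a basis of the periodic module $M$,
on which the affine Hecke algebra $H$ and a lattice $\Gamma$ act. To each such
alcove $A$ Lusztig attaches an element $A_\leq$ of a completion of $M$, and he
conjectured that $A_\leq\in M$, see \cite[9.17, 12.7]{L3}. The case $\cb=(1^d)$
goes back to \cite{L1}. Varagnolo \cite[Theorem 5.5]{V} proved the conjecture for
every $\cb$, in the stronger form that the $A_\leq$ are a basis of a submodule of
$M$ generated by an explicit element $m$. We give a short proof of this result in
Theorem \ref{main}.

The submodule has to be specified with care. In \cite{V} it is written as
$M'=H\Gamma m$. The correct module is $N=HGm$, where the group $G\supset\Gamma$
also contains symmetries of the strip which rotate the affine Dynkin diagram. We
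prove that the $A_\leq$ are a basis of $N$ for every $\cb$. We then show in
Proposition \ref{compare} that $M'=N$ if and only if $\gcd(d_1,\dots,d_r)=1$. So
the statement with $M'$ is obtained whenever it is true; it fails already for
$\cb=(1,1)$. The finiteness of the $A_\leq$ is not affected by this point.

The proof in \cite{V} passes through affine Schur duality, Lusztig's aperiodicity
theorem \cite{L4}, and Kashiwara's global bases of level zero modules \cite{K}.
The geometric conjectures of \cite{L3} were later treated in all types by
Bezrukavnikov and Mirkovi\'c \cite{BM}, using modular representations and purity.
Here we take from the literature only the definition of $A_\leq$, recalled in
\ref{bar}, and basic facts on Hecke algebras. We write an alcove as a periodic
word. The alcoves whose word splits into decreasing runs of lengths
$d_1,\dots,d_r$ give the generators of $N$. If some $A_\leq$ is not in $N$, we
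choose such an alcove with runs as long as possible. Column insertion of a letter
in a run then produces another such alcove, because all the unknown terms in the
relevant Hecke relations have longer runs. Inserting the letters one after the
other shows that the lengths are $d_1,\dots,d_r$, which is a contradiction.

Several ingredients are known. Lemma \ref{graph} is the usual $W$-graph
computation of \cite{KL}, whose periodic version is in \cite{L2}; we include its
proof. Column insertion is a chain of Knuth moves, that is, of star operations
\cite{KL}, and such chains are a main tool in Shi's work on cells \cite{Sh}. The
closest combinatorial work is that of Chmutov, Lewis and Pylyavskyy
\cite[Lemma 7.4, Theorem 8.6]{CLP}. They join every tabloid to a column
superstandard one by Knuth moves, and find that the number of classes is the gcd
above. Our words are their tabloids. Inserting letters cyclically also occurs in
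\cite{B}, and our descending induction is analogous to the reduction to extremal
weights in crystal theory, cf.\ \cite{AK}. The contribution of this note is the
observation that, taken in the right order, these moves preserve the property
$A_\leq\in N$.

\section{Notations}

\subsection{}\label{alcoves}
Write $\cb=(c_1\geq\dots\geq c_\ell>0)$, so that $d_k=|\{u\mid c_u\geq k\}|$. An
index $a\in\{1,\dots,d\}$ has \emph{colour} $u$ if
$c_1+\dots+c_{u-1}<a\leq c_1+\dots+c_u$. The hyperplanes $v_a-v_b=n$, with $a<b$
and $n\in\ZZ$, divide $\RR^d$ into alcoves. Let $\Ac$ be the set of alcoves in the
convex set
\[
S=\{v\in\RR^d\mid 0<v_a-v_b<1\text{ whenever $a<b$ have the same colour}\}.
\]
Intersecting with $\sum v_a=0$ and dilating gives the set $\Ac_\cb$ of \cite{V}.
The barycentre of this intersection is called the centre of the alcove.

Lusztig's order on alcoves is generated by the relations $B<A$, where $A$ is the
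mirror image of $B$ in a hyperplane $v_a-v_b=n$ with $a<b$, and $v_a-v_b>n$ on
$A$; see \cite[1.5]{L1}, \cite[\S4]{So}. The partial sums $v_1+\dots+v_a$ at the
centre weakly increase along this order. Hence intervals are finite, and a
non-empty set of alcoves which is bounded above has a maximal element.

\subsection{}\label{words}
For $v$ in an alcove $A$, list the numbers $v_a+n$, $n\in\ZZ$, as an increasing
sequence $(y_i)_{i\in\ZZ}$, indexed so that $y_1+\dots+y_d=v_1+\dots+v_d$. Then
$y_{i+d}=y_i+1$, and $v\mapsto(y_1,\dots,y_d)$ is a bijection from $A$ to the set
$\{y_1<\dots<y_d<y_1+1\}$. For $i\in\ZZ/d$ let $s_iA$ be the alcove on the other
side of the wall $y_i=y_{i+1}$. This is the left action of the affine Weyl group
$W$, with our $s_i$ equal to the $s_{d-i}$ of \cite{V}. The length function of $W$
is denoted by $l$.

Let $\kappa_A(i)$ be the colour of the index $a$ such that $y_i\in v_a+\ZZ$. The
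\emph{word} $\kappa_A$ has period $d$, and each period contains $c_u$ letters $u$.
The word of $s_iA$ is obtained by exchanging the letters at $i$ and $i+1$ in each
period. For $A\in\Ac$, the definitions give three cases:
\begin{itemize}
\item $\kappa_A(i)>\kappa_A(i+1)$, a \emph{descent}: then $s_iA\in\Ac$ and $s_iA<A$;
\item $\kappa_A(i)<\kappa_A(i+1)$, an \emph{ascent}: then $s_iA\in\Ac$ and $s_iA>A$;
\item $\kappa_A(i)=\kappa_A(i+1)$, a \emph{tie}: then $s_iA\notin\Ac$.
\end{itemize}
Let $D(A)\subset\ZZ/d$ be the set of descents. A \emph{run} is a strictly
decreasing string of consecutive letters, not necessarily maximal.

\subsection{}\label{group}
Let $g_u$ be the map of $\RR^d$ which replaces the coordinates $(v_a,\dots,v_b)$
of colour $u$ by $(v_b+1,v_a,\dots,v_{b-1})$ and keeps the others. It preserves
$S$ and permutes $\Ac$. The maps $g_1,\dots,g_\ell$ are a basis of a free abelian
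group $G$. Give each of them degree $1$, let $\Gamma\subset G$ be the subgroup of
degree $0$, and put $g=g_1$. The product $\prod g_u^{c_u}$ is the translation by
$(1,\dots,1)$, which fixes every alcove. So $g^d$ acts on $\Ac$ as an element of
$\Gamma$. Since $y_i(g_uv)=y_{i+1}(v)$, we have
\[
\kappa_{g_uA}(i)=\kappa_A(i+1),\qquad g_us_i=s_{i-1}g_u .
\]

\begin{lemma}
Two alcoves of $\Ac$ have the same word if and only if they differ by an element
of $\Gamma$. This element is unique.
\end{lemma}

\begin{proof}
The group $\Gamma$ preserves the $y_i$ and the words. Conversely, if $A,A'$ have
the same word, take $v\in A$ and $v'\in A'$ with the same $y_i$. The coordinates
of colour $u$ of a point of $S$ are $c_u$ successive terms of colour $u$ of the
sequence $(y_i)$, in decreasing order, and $g_u$ moves this window by one step.
Thus a unique element of $G$ takes $v$ to $v'$. Its degree is
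$\sum v'_a-\sum v_a=0$.
\end{proof}

\section{Periodic modules}

\subsection{}
Put $\Ar=\ZZ[q,q^{-1}]$. (The results over $\QQ[q,q^{-1}]$, the ring used in
\cite{V}, are obtained in the same way.) Let $H$ be the Hecke algebra of $W$ over
$\Ar$, with generators $t_i$ such that $(t_i-q)(t_i+q^{-1})=0$. Its bar involution
takes $q$ to $q^{-1}$ and fixes $C_i=t_i+q^{-1}$. The periodic module $M$ is the
free $\Ar$-module on $\Ac$, with the action \cite[9.3]{L3}
\begin{equation}\label{action}
C_iA=\begin{cases}
s_iA+qA&\text{if $i$ is a descent of $A$},\\
s_iA+q^{-1}A&\text{if $i$ is an ascent of $A$},\\
0&\text{if $i$ is a tie of $A$}.
\end{cases}
\end{equation}
Let $\phi$ be the automorphism $t_i\mapsto t_{i-1}$ of $H$. It commutes with the
bar involution, and $g_uh=\phi(h)g_u$ on $M$. In particular $\Gamma$ commutes with
$H$. The elements of $\Gamma$ are the root lattice translations, each corrected by
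the affine Weyl group of the Levi subgroup so as to preserve $S$. Up to signs,
this is the action of the ring $\mathbf R'_\cb$ of \cite[4.2]{V}.

\subsection{}\label{base}
Exactly one word splits, in the positions $1,\dots,d$, into runs of lengths
$d_1,\dots,d_r$. Indeed the first run must use all the colours, the second must
use all those that remain, and so on. This word is
\[
\omega=(d_1,\dots,2,1)(d_2,\dots,2,1)\cdots(d_r,\dots,2,1).
\]
Let $A_\omega\in\Ac$ be the alcove with word $\omega$ on which $v$ is a
permutation of $(y_1,\dots,y_d)$. Let $J$ be the set of $i\in\{1,\dots,d-1\}$ such
that $i,i+1$ lie in the same one of these runs. Let $W_J=\langle s_i\mid i\in
J\rangle$, with longest element $w_J$. Put
\[
m=\sum_{w\in W_J}q^{-l(w)}\,wA_\omega,\qquad
M'=\sum_{\gamma\in\Gamma}H\gamma m,\qquad N=\sum_{x\in G}Hxm .
\]
The element $m_\cb$ of \cite[4.3]{V} is the same weighted sum over a $W_J$-orbit
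in $\Ac$ of alcoves around the origin. The highest alcove of such an orbit has
word $\omega$. So $m_\cb=m$, and $M'$ is the module $\mathbf M'_\cb$ of \cite{V}.

The element $C_J=\sum_{w\in W_J}q^{l(w)-l(w_J)}t_w$ is bar-invariant, and
$C_Jt_i=qC_J$ for $i\in J$.

\begin{lemma}
For $B\in\Ac$, the element $C_JB$ is $0$ or $q^n\gamma m$ with $n\in\NN$,
$\gamma\in\Gamma$. It is non-zero for $B=A_\omega$. Thus $C_JM=\Ar[\Gamma]m$.
\end{lemma}

\begin{proof}
If $i\in J\cap D(B)$, then $B=t_i(s_iB)$, so $C_JB=qC_J(s_iB)$. By sorting the
letters we may therefore assume that $B$ has no descent in $J$. If it has a tie
$i\in J$, then $qC_JB=C_Jt_iB=-q^{-1}C_JB$, so $C_JB=0$. Otherwise $t_wB=wB$ for
all $w\in W_J$, and $w_JB$ has word $\omega$. Then $w_JB=\gamma A_\omega$ by Lemma
\ref{group}, and $C_JB=\gamma m$.
\end{proof}

\subsection{}\label{bar}
Let $M_\leq$ be the module of formal sums $X=\sum_{B\in\Ac}X_BB$ whose support is
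bounded above. Both $H$ and $\Gamma$ act on it. The elements $A_\leq$ are defined
by the following two facts \cite[9.16, 9.17, 13.12]{L3}, cf.\ \cite[5.1]{V}.
\begin{enumerate}
\item[(a)] There is a unique continuous involution $\iota$ of $M_\leq$ such that
$\iota(m)=m$, $\iota(hX)=\bar h\,\iota(X)$ and $\iota(\gamma X)=\gamma\,\iota(X)$
for $h\in H$, $\gamma\in\Gamma$.
\item[(b)] For $A\in\Ac$ there is a unique element
$A_\leq\in A+\sum_{B<A}q^{-1}\ZZ[q^{-1}]B$ of $M_\leq$ such that
$\iota(A_\leq)=A_\leq$.
\end{enumerate}
Continuity means that $\iota$ can be applied term by term to convergent infinite
sums. We call $X$ \emph{fixed} if $\iota(X)=X$.

\begin{lemma}\leavevmode
\begin{enumerate}
\item If $X$ is fixed and $B$ is maximal in its support, then
$\overline{X_B}=X_B$. In particular, a fixed element with all its coefficients in
$q^{-1}\ZZ[q^{-1}]$ is zero.
\item The $\Ar[\Gamma]$-module $M_\leq$ is torsion-free.
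\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1). By triangularity $X$ has a unique expansion $\sum_Af_AA_\leq$, and
$f_B=X_B$. Applying $\iota$ gives $\bar f_B=f_B$.

Claim (2). The elements $z_u=g_{u+1}g_u^{-1}$, $u<\ell$, are a basis of $\Gamma$.
The element $z_u$ lowers the sum of the coordinates of colours $\leq u$ by one,
and keeps this sum for the other values of $u$. By \ref{alcoves}, the exponents of
the $z_u$ in the series $\sum_\gamma X_{\gamma B}\gamma$ are bounded below, for
all $X\in M_\leq$ and $B\in\Ac$. So these series lie in the domain
$\Ar[[z_1,\dots,z_{\ell-1}]][z_1^{-1},\dots,z_{\ell-1}^{-1}]$.
\end{proof}

\section{Canonical bases}

\subsection{}\label{graph}
We first describe the action of $C_i$ on $A_\leq$.

\begin{lemma}
Let $A\in\Ac$.
\begin{enumerate}
\item If $i\in D(A)$, then $C_iA_\leq=(q+q^{-1})A_\leq$.
\item If $i\notin D(A)$ and $A_\leq\in M$, then $C_iA_\leq=\sum n_BB_\leq$, a
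finite sum with integer coefficients over alcoves $B$ such that $i\in D(B)$. If
such an alcove $B$ satisfies $j\notin D(B)$ for some $j\in D(A)$, then $n_B=1$ for
$B\in\{s_iA,s_jA\}$, and $n_B=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=A_\leq$.

Claim (1). The element $Y=(C_i-q-q^{-1})X$ is fixed. By \eqref{action},
\[
Y_B=\begin{cases}
X_{s_iB}-qX_B&\text{if $i$ is an ascent of $B$},\\
-q^{-1}Y_{s_iB}&\text{if $i$ is a descent of $B$},\\
-(q+q^{-1})X_B&\text{if $i$ is a tie of $B$}.
\end{cases}
\]
In the first and last cases $B\neq A$, so all the $Y_B$ lie in $\ZZ[q^{-1}]$.
Suppose that $Y\neq0$, and let $B$ be maximal in its support. By Lemma
\ref{bar}(1), $Y_B$ is a non-zero constant. This excludes the last two cases. In
the first case $s_iB>B$ and $Y_{s_iB}=-q^{-1}Y_B\neq0$, against maximality.

Claim (2). If $i\notin D(B)$, the coefficient of $B$ in $C_iX$ is $0$ or
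$X_{s_iB}+q^{-1}X_B$ with $s_iB\neq A$. So it lies in $q^{-1}\ZZ[q^{-1}]$. If
$i\in D(B)$, then $B\neq A$ and the coefficient is
$X_{s_iB}+qX_B\in\ZZ[q^{-1}]$. Let $n_B$ be its constant term. Only finitely many
$n_B$ are non-zero, because $X\in M$. Now $C_iX-\sum n_BB_\leq=0$ by Lemma
\ref{bar}(1).

Finally let $j\in D(A)\setminus D(B)$. By Claim (1) for $j$, we have $X_B=0$ if
$j$ is a tie of $B$, and $qX_B=X_{s_jB}$ if it is an ascent. So the constant term
of $qX_B$ is $1$ if $B=s_jA$, and $0$ otherwise. That of $X_{s_iB}$ is $1$ if
$B=s_iA$, and $0$ otherwise.
\end{proof}

\subsection{}\label{rotate}
Next we check that the generators of $N$ are canonical basis elements.

\begin{lemma}
We have $xm=(xA_\omega)_\leq$ for all $x\in G$.
\end{lemma}

\begin{proof}
By Lemma \ref{bar}(1) it suffices to show that $xm$ is fixed. Since $\Gamma$
commutes with $\iota$, we may take $x=g^n$ with $n\geq0$.

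As $S$ is convex, there is a gallery in $\Ac$ from $g^{-1}A_\omega$ to $A_\omega$.
Let $h'$ be the product of the $C_i$ along it. By \eqref{action}, the coefficients
of $h'g^{-1}m$ lie in $\NN[q,q^{-1}]$, and that of $A_\omega$ is non-zero. So by
Lemma \ref{base} the bar-invariant element $h=C_Jh'$ satisfies
\[
hg^{-1}m=fm,\qquad 0\neq f\in\NN[q,q^{-1}][\Gamma].
\]
Applying $g^n$ gives $\phi^n(h)g^{n-1}m=fg^nm$. Hence
$f^ng^nm=\phi^n(h)\cdots\phi(h)m$ is fixed for all $n\geq0$.

Now $g^dm\in\Gamma m$ is fixed too. Thus $\bar f^{\,d}=f^d$, where the bar acts on
$q$ only. The only roots of unity in a field of rational functions over $\QQ$ are
$\pm1$, and the coefficients of $f$ are non-negative, so $\bar f=f$. Therefore
$f^n(\iota(g^nm)-g^nm)=0$, and we conclude by Lemma \ref{bar}(2).
\end{proof}

\section{Column insertion}

\subsection{}\label{insert}
Call $A\in\Ac$ \emph{good} if $A_\leq\in N$, and \emph{bad} otherwise. Note that
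$N\subset M$. Let $p\in\ZZ$, and let $\mu_1,\dots,\mu_k$ be positive integers of
sum at most $d$. The pair $(A,p)$ has \emph{type} $(\mu_1,\dots,\mu_k)$ if the
word of $A$, read from the position $p+1$, begins with runs $T_1,\dots,T_k$ of
these lengths. A pair has in general several types.

\begin{lemma}
Let $(A,p)$ have type $(\mu_1,\dots,\mu_k)$ with $\mu_1+\dots+\mu_k<d$, and let
$b$ be the letter following $T_k$. Assume that $A$ is bad, and that $B$ is good
whenever $(B,p)$ has type $(\mu_1,\dots,\mu_{k-1},\mu_k+1)$.

Then $T_k$ contains a letter $\leq b$. Let $b'$ be the largest one, and let $T'_k$
be the run obtained from $T_k$ by changing $b'$ to $b$. There is a bad alcove
whose word is that of $A$ with $T_k\,b$ replaced by $b'\,T'_k$ in each period.
\end{lemma}

\begin{proof}
Write $T_k=b_1\cdots b_n$, and shift the numbering so that $T_k\,b$ occupies the
positions $1,\dots,n+1$. Let $K\subset\ZZ/d$ be the set of $j$ such that $j,j+1$
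lie in the same one of the segments $T_1,\dots,T_{k-1},T_k\,b$. It contains
$1,\dots,n$, but neither $0$ nor $n+1$. By assumption, $B$ is good if
$K\subset D(B)$. Since $A$ is bad, we get $b_n\leq b$. Let $b'=b_e$.

Define alcoves $A^n=A,A^{n-1},\dots,A^1$ by $A^{i-1}=s_iA^i$ for $i>e$, and
$A^{i-1}=s_{i-1}A^i$ for $i\leq e$. In the positions $1,\dots,n+1$ the word of
$A^i$ is
\begin{align*}
&(b_1\cdots b_i)\,(b\,b_{i+1}\cdots b_n)&&\text{if }i\geq e,\\
&(b_1\cdots b_{i-1}b_e)\,(b_i\cdots b_{e-1}\,b\,b_{e+1}\cdots b_n)&&\text{if }i\leq e.
\end{align*}
Each step exchanges two different letters, so $A^i\in\Ac$. Each bracket is a run,
and $K\setminus D(A^i)=\{i\}$. The alcove $A^1$ has the required word. We claim
that, if $1\leq i<n$ and $A^i$ is good, then
\begin{equation}\label{path}
C_iA^i_\leq\equiv A^{i-1}_\leq+A^{i+1}_\leq\pmod N,
\end{equation}
the first term being omitted for $i=1$. Granting this, if $A^1$ were good then so
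would be $A^2,\dots,A^n=A$. Thus $A^1$ is bad.

To prove \eqref{path}, expand $C_iA^i_\leq$ by Lemma \ref{graph}(2). The terms
with $K\subset D(B)$ lie in $N$. Any other alcove $B$ of the sum satisfies
\begin{equation}\label{star}
i\in D(B),\qquad j\notin D(B)
\end{equation}
for some $j\in K\setminus\{i\}\subset D(A^i)$. Its coefficient is $1$ if it is
$s_iA^i$ or $s_jA^i$, and $0$ otherwise. A simple reflection changes descents only
at its own position and the two adjacent ones. So a non-zero coefficient requires
$j=i\pm1$, hence $1\leq j\leq n$. For such $j$, the alcove $A^j$ is one of
$s_iA^i,s_jA^i$, and it satisfies \eqref{star}. The other one does not. Indeed,
let $\xi\eta\zeta$ be the letters of $A^i$ in the three positions
$\{i,i+1,j,j+1\}$. The two alcoves read $\eta\xi\zeta$ and $\xi\zeta\eta$ there,
in some order. Condition \eqref{star} requires $\xi>\zeta$ for $s_jA^i$, and
$\xi\leq\zeta$ for $s_iA^i$.
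\end{proof}

\subsection{}\label{main}
We come to the main result.

\begin{theorem}
For every partition $\cb$, the elements $A_\leq$, $A\in\Ac$, form an $\Ar$-basis
of $N$. In particular they all belong to $M$.
\end{theorem}

\begin{proof}
Suppose that there is a bad alcove. Every pair has type $(1,\dots,1)$. So there is
a lexicographically largest composition $(\mu_1,\dots,\mu_n)$ of $d$ which is the
type of a pair $(A,p)$ with $A$ bad. Any type can be completed by parts equal to
$1$. Hence all pairs of type $(\mu_1,\dots,\mu_{k-1},\mu_k+1)$ have a good alcove,
and Lemma \ref{insert} applies to $(\mu_1,\dots,\mu_k)$ for all $k<n$.

Fix $k<n$. Among the pairs $(A,p)$ of type $(\mu_1,\dots,\mu_k)$ with $A$ bad,
choose one for which the sum of the letters of $T_1,\dots,T_k$ is maximal. Write
the period starting at $p+1$ as
\[
T_1\cdots T_k\;b_1b_2\cdots b_s .
\]
Use Lemma \ref{insert} to insert $b_1$ in $T_k$, then to insert the letter which
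comes out in $T_{k-1}$, and so on. We get a bad alcove $A'$ with period
\[
b'\;T'_1\cdots T'_k\;b_2\cdots b_s .
\]
The pair $(A',p+1)$ has type $(\mu_1,\dots,\mu_k)$, and the sum of the letters of
its runs has grown by $b_1-b'$. The moving letter weakly decreases at each step,
so by maximality it never changes. This means that $b_1$ occurs in each $T_j$, and
that $T'_j=T_j$. The pair $(A',p+1)$ is again maximal, with period
$T_1\cdots T_k\,b_2\cdots b_sb_1$. Repeating the argument, we find that each of
$b_1,\dots,b_s$ occurs in each of $T_1,\dots,T_k$.

Thus a colour $u$ either occurs once in each of the $k$ runs, or has all its $c_u$
occurrences in distinct runs. In both cases it occurs $\min(c_u,k)$ times in
$T_1\cdots T_k$. Hence
\[
\mu_1+\dots+\mu_k=\sum_u\min(c_u,k)=d_1+\dots+d_k\qquad\text{for all }k<n,
\]
with the convention $d_k=0$ for $k>r$. The same count holds for $k=n$, when there
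are no letters outside the runs. So $(\mu_1,\dots,\mu_n)=(d_1,\dots,d_r)$, and the
word of some bad alcove is a shift of $\omega$. By Lemma \ref{group} this alcove
lies in $GA_\omega$. By Lemma \ref{rotate} it is good, a contradiction.

Therefore all the $A_\leq$ lie in $N$. They are linearly independent by
triangularity. Their span contains $Gm$ by Lemma \ref{rotate}, and is stable under
$H$ by Lemma \ref{graph}. So it is equal to $N$.
\end{proof}

\section{Comparing $M'$ and $N$}

\subsection{}\label{compare}
It remains to decide when the rotations of $m$ are needed to generate $N$. Put
$\delta=\gcd(d_1,\dots,d_r)$.

\begin{proposition}
We have $M'=N$ if and only if $\delta=1$. Equivalently, the $A_\leq$ are a basis
of $M'$ if and only if $\delta=1$.
\end{proposition}

\begin{proof}
View $W$ as the group of permutations $w$ of $\ZZ$ with $w(i+d)=w(i)+d$ and
$\sum_{i=1}^d(w(i)-i)=0$. Fix $k\leq r$. Put $w(i)=i-d_k+d$ if $i$ is, modulo $d$,
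a position of the $k$-th run of $\omega$, and $w(i)=i-d_k$ otherwise. Then
$w\in W$. For $i\in J$ we have $w(i+1)=w(i)+1$, so
$t_wt_i=t_{ws_i}=t_{i-d_k}t_w$. Thus $\phi^{d_k}(C_J)=t_wC_Jt_w^{-1}$, and Lemma
\ref{base} gives
\[
g^{d_k}m\in g^{d_k}C_JM=t_wC_JM\subset M'.
\]
So $M'$ is stable under each $g^{d_k}$, and also under $g^{\pm d}$ and $\Gamma$.
If $\delta=1$ it is stable under $G$, and $M'=N$.

Now let $\delta>1$. We show that $gm\notin M'$, even after setting $q=1$ and
extending the scalars to $\CC$. Then $t_iA=s_iA$, except at a tie, where
$t_iA=-A$. The colours fall into consecutive groups of size $\delta$, on each of
which $c_u$ is constant. Let $\sigma$ permute each group cyclically, so that
$\sigma(u)\equiv u+1$ modulo $\delta$. Let it act on $\RR^d$ by moving the block of
coordinates of colour $u$ to the place of the block of colour $\sigma(u)$. It
preserves $\Ac$, the $y_i$ and the ties. So it commutes with $H$, and
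$\sigma g_u=g_{\sigma(u)}\sigma$. It permutes the letters of each run of $\omega$,
so $\sigma A_\omega\in W_JA_\omega$ and $\sigma m=m$.

Put $C=\phi(C_J)$. By Lemma \ref{base}, the space $CM=gC_JM$ has the basis $xm$,
where $x\in G$ has degree $1$. Let $\zeta$ be a primitive $\delta$-th root of
unity, and define a linear form on $CM$ by
\[
\lambda(g_1^{n_1}\cdots g_\ell^{n_\ell}m)=\zeta^{\,n_1+2n_2+\dots+\ell n_\ell}.
\]
Since $\sum n_u=1$, we have $\lambda\circ\sigma=\zeta\lambda$. So $\lambda$
vanishes on the $\sigma$-invariant vectors $Chm$, $h\in H$. Each element of
$\Gamma$ multiplies $\lambda$ by a scalar, hence $\lambda(CM')=0$. On the other
hand $\lambda(Cgm)=|W_J|\,\lambda(gm)\neq0$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The smallest case with $M'\neq N$ can be checked by hand. Take $\cb=(1,1)$,
$A_n=\{n<v_1-v_2<n+1\}$ and $E_n=A_n+q^{-1}A_{n-1}$. Then $m=E_0$ and
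$(A_n)_\leq=E_n$. The group $\Gamma$ shifts $n$ by even integers. One of the two
elements $C_i$ multiplies $E_n$ by $q+q^{-1}$, and the other takes it to
$E_{n-1}+E_{n+1}$. So $M'$ is spanned by the $E_{2n}$ and the
$E_{2n-1}+E_{2n+1}$, and it does not contain $E_1$.
\item In \cite[5.4]{V} one lets the extended affine Hecke algebra and all
translations act on $m$, and intersects the resulting module with $M$. This
intersection is $N$. The step which needs the hypothesis $\delta=1$ is its
identification with $M'$.
\end{enumerate}

\end{document}
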